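\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theo}{Theorem}
\newtheorem*{ques}{Question}
\newtheorem{lemm}{Lemma}[section]

\title[Nonschurian separable association schemes]{Nonschurian separable association schemes of almost every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct nonschurian separable association schemes of every degree outside an explicit set of density zero, and we determine the cyclic groups that carry such Cayley schemes. We also give three infinite families of nonschurian separable schemes: with schurity number linear in the degree, with trivial automorphism group, and primitive.
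\\
\\
\textbf{Keywords}: Association schemes, $S$-rings, schurity, separability.
\\
\textbf{MSC}: 05E30, 05C60, 20B25.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{association scheme}, or simply a \emph{scheme}, on a finite set $\Omega$ is a partition $\X$ of $\Omega\times\Omega$ into \emph{basis relations} with the following properties. The diagonal is a basis relation, the transpose $r^*$ of a basis relation $r$ is a basis relation, and the \emph{intersection number}
$$c_{rs}^t=|\{\beta:~(\alpha,\beta)\in r,~(\beta,\gamma)\in s\}|$$
is the same for all $(\alpha,\gamma)\in t$. The \emph{degree} of $\X$ is $|\Omega|$. Allowing the diagonal to be a union of basis relations gives the notion of a \emph{coherent configuration}. Our terminology follows~\cite{CP}.

A scheme $\X$ is \emph{schurian} if its basis relations are the orbits on $\Omega\times\Omega$ of the group $\aut(\X)$ of permutations preserving each of them. An \emph{algebraic isomorphism} between two schemes is a bijection of their basis relations respecting the intersection numbers. The scheme $\X$ is \emph{separable} if each algebraic isomorphism from $\X$ to any scheme comes from a bijection of the point sets.

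The failure of schurity is measured by an invariant of Evdokimov and Ponomarenko~\cite{EP1,EP2}. The \emph{$m$-extension} of $\X$ is the coarsest coherent configuration on $\Omega^m$ that refines the $m$th tensor power of $\X$ and in which the set of constant tuples is a union of fibers. Its restriction to this set, identified with $\Omega$, is a refinement of $\X$ called the \emph{$m$-closure}. The \emph{schurity number} $t(\X)$ is the least $m$ for which the $m$-closure is schurian. One always has $t(\X)\leq|\Omega|$. Coherent configurations with linear schurity number were obtained in~\cite{EP1} by an algebraic version of the Cai--F\"urer--Immerman construction~\cite{CFI}, which is a standard source of nonseparability.

Chen and Ponomarenko~\cite[p.~65]{CP} asked whether infinitely many coherent configurations are separable without being schurian. Ryabov~\cite{Ry} found such schemes of degree $4p^2$ for all primes $p\geq5$. His schemes are imprimitive and have regular automorphism groups. Tensor products extend his result to the multiples of these degrees, all of which are divisible by~$4$ and by the square of a prime $p\geq 5$. This leaves the following question.

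\begin{ques}
Which degrees do nonschurian separable schemes have, and how far from schurian can a separable scheme be?
\end{ques}

Call a positive integer \emph{exceptional} if it is squarefree with at most three odd prime divisors, or has the form $p^2$, $2p^2$, or $3p^2$ with $p$ prime, or equals $20$ or $28$.

\begin{theo}\label{degrees}
If $n$ is not exceptional, then there is a nonschurian separable association scheme of degree~$n$.
\end{theo}

In particular, this holds whenever $n$ has at least five prime factors, counted with multiplicity. By Landau's estimate for products of a fixed number of primes, only $O(x(\log\log x)^2/\log x)$ integers up to $x$ are exceptional. So Theorem~\ref{degrees} covers almost all degrees. For Cayley schemes over cyclic groups we obtain the exact range.

\begin{theo}\label{cyclic}
There is a nonschurian separable Cayley scheme over the cyclic group of order $n$ if and only if $n$ has none of the forms
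$$p^k,\quad pq^k,\quad 2pq^k,\quad pqr,\quad 2pqr,$$
where $p,q,r$ are distinct primes and $k\geq0$.
\end{theo}

The next theorem deals with the second half of the question. Its first statement is optimal up to the value of the constant.

\begin{theo}\label{far}
The following statements hold.

$(1)$ There is $c>0$ such that, for infinitely many $n$, some separable association scheme $\X$ of degree $n$ satisfies $t(\X)\geq cn$.

$(2)$ For each prime $p\geq7$, there is a separable association scheme of degree $p^{p+2}$ whose automorphism group is trivial.

$(3)$ For each $d\geq1$, there is a primitive symmetric nonschurian separable association scheme of degree $105^d$.
\end{theo}

Taking tensor products of a scheme from Statement~(2) with regular schemes, we see that every finite group is the automorphism group of a nonschurian separable scheme.

We do not decide which exceptional degrees occur. Some of them do not, since all schemes of degree at most~$14$ are schurian~\cite{HM}. On the other hand, the exceptional degree $105$ occurs by Theorem~\ref{far}.

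Several ingredients come from earlier work. The $S$-ring of Section~2.1 and its nonschurity are due to Evdokimov, Kov\'acs, and Ponomarenko~\cite{EKP}; the new point is its separability. The construction of Section~2.3 extends one of Hirasaka and Kim~\cite{HK}. Fuhlbr\"uck, K\"obler, and Verbitsky~\cite{FKV} reduced the separability of coherent configurations with fibers of size~$4$ to linear algebra, and Lemma~\ref{four} is a homogeneous version of their examples from cyclic $(n_3)$-configurations. Lemma~\ref{eight} uses the parity argument of~\cite{CFI}. In Theorem~\ref{far}(1) we combine the idea behind the multipedes of Gurevich and Shelah~\cite{GS} with expander codes~\cite{SS} and a local consistency argument familiar from proof complexity (cf.~\cite{Gr}). Theorem~\ref{far}(3) rests on uniqueness theorems of Coolsaet~\cite{Co} and Egawa~\cite{Eg}.

\section{Constructions}

We use the following standard facts. An algebraic isomorphism preserves degrees, transposes, and compositions of relations, and it maps a fusion to a fusion~\cite[Section~2.3]{CP}. Regular schemes and the distance schemes of cycles are separable. Tensor and wreath products of separable schemes are separable~\cite[Corollary~3.2.24, Theorem~3.4.9]{CP}. Finally, $\aut(\X\otimes\Y)=\aut(\X)\times\aut(\Y)$~\cite[Theorem~3.2.21]{CP}. Taking $\Y$ regular, we see that the set of degrees of nonschurian separable schemes is closed under taking multiples.

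\subsection{$S$-ring}
For $i=1,2$, let $H_i$ be an additive cyclic group with subgroups $L_i\leq U_i$ such that either
$$L_i=U_i,\quad |U_i|\geq3,\quad |H_i:U_i|\geq3,$$
or $(|L_i|,|U_i|,|H_i|)=(2,4,8)$. In both cases $2U_i\leq L_i$. Assume also that $|H_2|$ is odd.

For $x\in H_i$, put $[x]=\{x\}$ if $x\in U_i$ and $[x]=x+L_i$ otherwise. Write $\pm X$ for $X\cup(-X)$. Let $H=H_1\times H_2$ and $U=U_1\times U_2$. For $x=(x_1,x_2)\in H$, put
$$X(x)=\begin{cases}(\pm[x_1])\times(\pm[x_2]),& x\in U,\\ \pm([x_1]\times[x_2]),& x\notin U.\end{cases}$$

\begin{lemm}\label{sring}
The sets $X(x)$ are the basic sets of an $S$-ring $\mathcal{A}$ over $H$.
\end{lemm}

\begin{proof}
The sets $[x]$, $x\in H_i$, define an $S$-ring: their span is the sum of $\Z U_i$ and the ideal spanned by the $L_i$-cosets. The elements of the tensor product of these two $S$-rings that are fixed by $x\mapsto-x$ form an $S$-ring $\mathcal{C}$. The span of the sets $X(x)$ consists of those elements of $\mathcal{C}$ whose coefficients on $U$ are invariant under the change of sign of one coordinate, and hence of either coordinate.

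The group ring product of two sets $X(x)$ inside $U$ has this property. If one factor lies outside $U$, then this factor, and so the product, is invariant under translations by $L_i$ for some $i$. On $U$, changing the sign of $x_i$ amounts to adding $-2x_i\in L_i$. So the product has the required property again.
\end{proof}

\subsection{Cayley scheme}
Let $\X_H$ be the Cayley scheme of $\mathcal{A}$. It is symmetric. Let $\B_i$ be the Cayley scheme over $H_i$ with basic sets $\pm[x]$. This is the wreath product of the schemes of the cycles of lengths $|U_i|$ and $|H_i:U_i|$, where a cycle of length~$2$ means an edge. Therefore $\B=\B_1\otimes\B_2$ is a separable fusion of $\X_H$.

A pair $(x,y)\in H_i^2$ is called an \emph{arc} if $[y-x]\neq[x-y]$. The arc is \emph{short} if $y-x\in U_i$ and \emph{long} otherwise. If $y-x$ generates $U_i$ (respectively $H_i$), then $(x,y)$ is a short (respectively long) arc. A \emph{block} is either the set of all long arcs of $H_i$ or the set of all short arcs inside one $U_i$-coset. Fix signs $\omega(x,y)=\pm1$ on the arcs so that $\omega(x,y)$ depends only on $[y-x]$ and $\omega(y,x)=-\omega(x,y)$.

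We write an ordered pair of points of $H$ as $(e_1,e_2)$, where $e_i\in H_i^2$. It is \emph{signed} if $e_1$ and $e_2$ are arcs and at least one of them is long. Its \emph{sign} is then $\omega(e_1)\omega(e_2)$. By the definition of $X(x)$, the scheme $\X_H$ is obtained from $\B$ by splitting each basis relation that consists of signed pairs into two parts according to the sign.

\begin{lemm}\label{arcs}
For $i=1,2$, the following statements hold.

$(1)$ Let $e,e'$ be arcs of one block with a common tail or a common head, and let $y,z$ be their other ends. Then $\omega(e)\omega(e')$ is determined by the basis relations of $\B_i$ containing $e$, $e'$, and $(y,z)$.

$(2)$ Suppose that a function on a block takes equal values on any two arcs with a common tail or a common head. If $i=2$, or if the function is invariant under reversal of arcs, then it is constant.

$(3)$ Let $\varepsilon$ be a $\pm1$-valued function on the arcs of $H_i$ that is constant on each block. Then there is $f\in\aut(\B_i)$ such that $\omega(e^f)=\varepsilon(e)\omega(e)$ for all arcs~$e$.
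\end{lemm}

\begin{proof}
(1) Let $s,t$ be the differences of $e,e'$, taken in $U_i$ if the arcs are short and in $H_i/L_i$ if they are long. Then $2s\neq0$ and $2t\neq0$, so $t+s$ equals neither $t-s$ nor $s-t$. The three relations determine each of $s$, $t$, $t-s$ up to sign. Hence they determine $(s,t)$ up to a common sign, and this determines $\omega(e)\omega(e')$.

(2) The function depends only on the tail $x$ of an arc; denote it by $\kappa(x)$. Let $u$ generate $H_i$ if the block is long and $U_i$ if it is short. Invariance under reversal gives $\kappa(x)=\kappa(x+u)$, as required. In any case the arcs $(x,x+u)$ and $(x+2u,x+u)$ give $\kappa(x)=\kappa(x+2u)$. This suffices for $i=2$, because $|H_2|$ is odd.

(3) Consider the permutation that acts on one coset $c+U_i$ by $c+u\mapsto c-u$ and fixes all other points. It preserves every $L_i$-coset. So it lies in $\aut(\B_i)$, preserves every block, and changes $\omega$ exactly on the short arcs in $c+U_i$. If $\varepsilon=1$ on the long block, take for $f$ a product of such permutations. Otherwise take the product corresponding to $-\varepsilon$, followed by $x\mapsto-x$.
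\end{proof}

\subsection{Schemes defined by linear maps}
Let $G$ be a finite group, $N$ a normal subgroup of $G$, and $V\neq0$ a finite abelian group. Suppose we are given epimorphisms $\pi_s\colon V\to W_s$ for $s\in G$ and elements $b(g,h)\in W_{g^{-1}h}$ for $g,h\in G$, subject to the following conditions.

\smallskip
$(C1)$ The map $\pi_s$ depends only on $sN$, and $W_{s^{-1}}=W_s$. If $s\in N$, then $\pi_s=\id_V$ and $b(g,gs)=0$ for all $g$.

\smallskip
$(C2)$ The sum $b(g,h)+b(h,g)$ depends only on $g^{-1}h$. For $\nu\in N$, the difference $b(g\nu,h)-b(g,h)$ depends only on $\nu$ and $g^{-1}h$.

\smallskip
$(C3)$ If $s,t,st\notin N$, then either $\ker\pi_{s^{-1}}+\ker\pi_t=V$, or $b$ is identically zero and $\pi_{s^{-1}}=\pi_t$, $\pi_s=\pi_{st}$, $\pi_{t^{-1}}=\pi_{(st)^{-1}}$.
\smallskip

In the examples, $W_s=0$ for each $s\notin N$ for which $\pi_s$ is not specified. The first alternative of $(C3)$ holds if one of the two maps is zero or if they are linearly independent linear forms.

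Put $\Omega=G\times V$. For $\alpha=(g,x)$ and $\beta=(h,y)$, put
$$d(\alpha,\beta)=\pi_{h^{-1}g}(y)-\pi_{g^{-1}h}(x)+b(g,h),$$
and call $(g^{-1}h,d(\alpha,\beta))$ the \emph{color} of $(\alpha,\beta)$. Let $r(s,v)$ be the set of pairs of color $(s,v)$, where $s\in G$ and $v\in W_s$.

\begin{lemm}\label{scheme}
The relations $r(s,v)$ form an association scheme $\X(\pi,b)$ on $\Omega$.
\end{lemm}

\begin{proof}
The diagonal is $r(1,0)$. By $(C2)$, the color of a pair determines the color of the reversed pair. Fix $s,t\in G$ and points $\alpha=(g,x)$, $\gamma=(gst,z)$. We must count the points $\beta=(gs,y)$ with prescribed colors of $(\alpha,\beta)$ and $(\beta,\gamma)$. These two conditions prescribe $\pi_{s^{-1}}(y)$ and $\pi_t(y)$, respectively. If $\ker\pi_{s^{-1}}+\ker\pi_t=V$, then the count is $|\ker\pi_{s^{-1}}\cap\ker\pi_t|$.

In all other cases we claim that the color of one of the pairs $(\alpha,\beta)$, $(\beta,\gamma)$ is determined by the colors of the other pair and of $(\alpha,\gamma)$. Under the second alternative of $(C3)$, this follows from
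\begin{equation}\label{add}
d(\alpha,\gamma)=d(\alpha,\beta)+d(\beta,\gamma).
\end{equation}
If $s\in N$, then
$$d(\alpha,\gamma)-d(\beta,\gamma)=\pi_t(d(\alpha,\beta))+b(g,gst)-b(gs,gst).$$
So by $(C2)$, once the color of $(\alpha,\beta)$ is known, the colors of the other two sides of the triangle determine each other. Permuting the vertices gives the claim for $t\in N$ and for $st\in N$.

By the claim, the count is either $0$ or the order of the corresponding kernel, and the three colors decide which.
\end{proof}

Fix a transversal $T$ of $N$ in $G$. A \emph{pattern} is a family $w(g,h)\in W_{g^{-1}h}$, $g,h\in T$, such that $w(g,g)=0$ and the relations $r_{g,h}=r(g^{-1}h,w(g,h))$ satisfy
$$c_{r_{g,h}\,r_{h,k}}^{r_{g,k}}>0\quad\text{for all }g,h,k\in T.$$
In particular, $r_{h,g}=r_{g,h}^*$. For $a\in G$ and $x=(x_g)\in V^T$, the formula
$$w(g,h)=d((ag,x_g),(ah,x_h))$$
defines a pattern. We call $(a,x)$ a \emph{realization} of this pattern. For example, $(1,0)$ is a realization of the restriction $b_T$ of $b$ to $T\times T$.

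\begin{lemm}\label{criterion}
For $\X=\X(\pi,b)$, the following statements hold.

$(1)$ If every pattern has a realization, then $\X$ is separable.

$(2)$ For each $f\in\aut(\X)$, there is a realization $(a,x)$ of $b_T$ such that $(g,0)^f=(ag,x_g)$ for all $g\in T$. This realization determines $f$.
\end{lemm}

\begin{proof}
The relations in $E=\{r(\nu,v):~\nu\in N,~v\in V\}$ have valency~$1$. For $u\in E$, write $\alpha u$ for the unique $u$-neighbor of $\alpha$. If $\alpha_g=(ag,x_g)$, then each point of $\Omega$ is $\alpha_gu$ for unique $g\in T$ and $u\in E$.

(1) Let $\varphi$ be an algebraic isomorphism from $\X$ to $\Y$. Choose a point $\beta$ of $\Y$ and points $\beta_g$, $g\in T$, with $(\beta,\beta_g)\in r(g,0)^\varphi$. The pair $(\beta_g,\beta_h)$ lies in the image of a basis relation contained in $r(g,0)^*r(h,0)$. This relation has the form $r_{g,h}=r(g^{-1}h,w(g,h))$. Since $\varphi$ preserves intersection numbers, $w$ is a pattern.

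Take a realization $(a,x)$ of $w$, put $\alpha_g=(ag,x_g)$, and define $f$ by $(\alpha_gu)^f=\beta_gu^\varphi$. The pair $(\alpha_gu,\alpha_hv)$ lies in the basis relation $u^*r_{g,h}v$, and its image lies in $(u^*r_{g,h}v)^\varphi$. So $f$ is injective, hence bijective, and it induces $\varphi$.

(2) The automorphism $f$ preserves the first components of colors, so it multiplies the first coordinates of all points on the left by one element $a$. It also preserves $d$, which gives the realization. Finally, $(\alpha u)^f=\alpha^fu$ for $u\in E$, so the images of the points $(g,0)$, $g\in T$, determine $f$.
\end{proof}

Suppose now that $N=1$ and $b=0$. For $D\subseteq G\setminus\{1\}$, define
$$\delta\colon V^G\to\prod_{(g,s)\in G\times D}W_s,\qquad (\delta x)(g,s)=\pi_{s^{-1}}(x_{gs})-\pi_s(x_g).$$

\begin{lemm}\label{plain}
Assume that $\delta$ is bijective and that each pattern is determined by its values $w(g,gs)$, $g\in G$, $s\in D$. Then $\X(\pi,0)$ is separable, and its automorphisms are exactly the maps $(g,x)\mapsto(ag,x)$, $a\in G$. In particular, it is nonschurian.
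\end{lemm}

\begin{proof}
A pair $(a,x)$ realizes a pattern $w$ if and only if $(\delta x)(g,s)=w(g,gs)$ on $G\times D$. So every pattern has a realization, and the realizations of the zero pattern are the pairs $(a,0)$. Now apply Lemma~\ref{criterion}. The automorphism group is intransitive because $V\neq0$.
\end{proof}

The assumption on patterns holds automatically if $W_s=0$ outside $\{1\}\cup D\cup D^{-1}$.

\section{Proofs of Theorems~\ref{degrees} and~\ref{cyclic}}

We begin with the Cayley scheme of Section~2.2.

\begin{lemm}\label{circulant}
The scheme $\X_H$ is nonschurian and separable.
\end{lemm}

\begin{proof}
Let $f\in\aut(\X_H)\leq\aut(\B)$. Then $f=(f_1,f_2)$ with $f_i\in\aut(\B_i)$. Put $\sigma_i(e)=\omega(e)\omega(e^{f_i})$ for an arc $e$ of $H_i$. We have $\sigma_1(e_1)=\sigma_2(e_2)$ for every signed pair $(e_1,e_2)$. So if $e_i$ is a short arc and $l_i$ is a long arc of $H_i$, then
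$$\sigma_1(e_1)=\sigma_2(l_2)=\sigma_1(l_1)=\sigma_2(e_2).$$
Thus $f$ preserves $\omega(e_1)\omega(e_2)$ for pairs of short arcs too. The pairs $(e_1,e_2)$ and $(e_1^*,e_2)$, where $e_1^*$ is the reverse of $e_1$, therefore lie in different orbits. They lie in one basis relation, so $\X_H$ is nonschurian.

Let $\varphi$ be an algebraic isomorphism from $\X_H$ to $\Y$. Since $\B$ is separable, we may assume that $\Y$ is a scheme on $H$ and that $\varphi$ fixes every basis relation of $\B$. A signed pair $(e_1,e_2)$ lies in $r^\varphi$ for a unique basis relation $r$ of $\X_H$, and $r$ consists of signed pairs of one sign. Denote this sign by $\eta(e_1,e_2)$ and put
$$\kappa(e_1,e_2)=\eta(e_1,e_2)\omega(e_1)\omega(e_2).$$

We claim that $\kappa(e_1,e_2)$ depends only on the blocks of $e_1$ and $e_2$. Let $e_2'$ be an arc of the block of $e_2$ with the same tail or the same head as $e_2$. Then $(e_1,e_2)$ and $(e_1,e_2')$ are two sides of a triangle in $\Y$. Since $\varphi$ preserves intersection numbers, $\X_H$ has a triangle whose sides lie in the $\varphi$-preimages of the three relations of this triangle. Corresponding sides of the two triangles lie in the same relations of $\B$. In particular, the ends of the third side again have equal first coordinates, so the other two sides have the form $(\hat e_1,\hat e_2)$ and $(\hat e_1,\hat e_2')$. By Lemma~\ref{arcs}(1),
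$$\eta(e_1,e_2)\eta(e_1,e_2')=\omega(\hat e_2)\omega(\hat e_2')=\omega(e_2)\omega(e_2').$$
Hence $\kappa(e_1,e_2)=\kappa(e_1,e_2')$. The same argument applies to the first variable.

By Lemma~\ref{arcs}(2), $\kappa$ depends on $e_2$ only through its block. Since $\Y$ is symmetric, it follows that
$$\kappa(e_1^*,e_2)=\kappa(e_1,e_2^*)=\kappa(e_1,e_2).$$
So Lemma~\ref{arcs}(2) applies to the first variable too, and the claim is proved.

Fix long arcs $l_1,l_2$ and put
$$\varepsilon_1(e_1)=\kappa(e_1,l_2),\qquad\varepsilon_2(e_2)=\kappa(l_1,e_2)\kappa(l_1,l_2).$$
Every signed pair contains a long arc, so $\kappa(e_1,e_2)=\varepsilon_1(e_1)\varepsilon_2(e_2)$ for all signed pairs. Let $f_i\in\aut(\B_i)$ correspond to $\varepsilon_i$ as in Lemma~\ref{arcs}(3). Then $\eta(e_1,e_2)=\omega(e_1^{f_1})\omega(e_2^{f_2})$. This means that $(f_1,f_2)$ maps $r^\varphi$ onto $r$ for every basis relation $r$ of $\X_H$. Its inverse induces $\varphi$.
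\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyclic}]
If $n$ has one of the listed forms, then all Cayley schemes over the cyclic group of order $n$ are schurian~\cite[Theorem~1.1]{EKP}. Otherwise $n=n_1n_2$, where $n_1$ and $n_2$ are coprime and neither divides twice a prime~\cite[Section~2]{EKP}. So each $n_i$ equals $8$ or is a product of two integers greater than~$2$. We may assume that $n_2$ is odd. Now apply Lemma~\ref{circulant} with $|H_i|=n_i$. The group $H$ is cyclic of order~$n$.
\end{proof}

The next three lemmas use Section~2.3 with a cyclic group $G$, written additively, trivial $N$, and $V=\F_p^2$. Linear forms on $V$ are written as rows. Let $G=\Z_m$, $b=0$, $D=\{1,c\}$, and $W_1=W_c=\F_p$. Let $z$ act on $\F_p^G$ as the cyclic shift. Then $\delta$ is given by the $2\times2$ matrix over $\F_p[z]/(z^m-1)$ with rows
\begin{equation}\label{rows}
z\pi_{-1}-\pi_1,\qquad z^c\pi_{-c}-\pi_c.
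\end{equation}
So $\delta$ is bijective if the determinant of this matrix is coprime to $z^m-1$.

\begin{lemm}\label{odd}
Let $p$ be an odd prime, and let $m=6$ or $m\geq5$ be odd. There are pairwise independent forms $\pi_{\pm1},\pi_{\pm2}$ on $\F_p^2$ such that $\delta$ is bijective for $G=\Z_m$ and $D=\{1,2\}$. Consequently, there is a nonschurian separable scheme of degree $p^2m$.
\end{lemm}

\begin{proof}
Define $f=f_0+f_1z+f_2z^2+f_3z^3\in\F_p[z]$ by
$$f=\begin{cases}
z^3+z^2-z+1,& p=3,\\
(z+1)^3,& p\geq5,~m\text{ odd},\\
(z+2)^3,& p\geq5,~p\neq7,~m=6,\\
(z+1)^3-2,& p=7,~m=6.
\end{cases}$$
In each case all $f_i$ are nonzero and $f_0f_3\neq f_1f_2$. Moreover, $f$ is coprime to $z^m-1$. Indeed, in the first case $f$ is irreducible and its roots have norm $-1$, so they have order~$26$. In the next two cases we use $(-1)^m\neq1$ and $(-2)^6-1=63\neq0$. In the last case $f$ has no root in $\F_7$, whereas $z^6-1$ splits over $\F_7$.

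The forms
$$\pi_1=(-1,0),\quad\pi_{-1}=(0,-1),\quad\pi_2=(-f_1,-f_0),\quad\pi_{-2}=(f_3,f_2)$$
are pairwise independent, so $(C1)$--$(C3)$ hold with $b=0$. The rows~\eqref{rows} are $(1,-z)$ and $(f_1+f_3z^2,f_0+f_2z^2)$, and the determinant is $f$. Lemma~\ref{plain} completes the proof.
\end{proof}

\begin{lemm}\label{four}
For each $m\geq8$, there is a nonschurian separable scheme of degree $4m$.
\end{lemm}

\begin{proof}
If $7\nmid m$, put $c=3$. If $7\mid m$, we may replace $m$ by a divisor $7q$ with $q$ prime; then $15\nmid m$, and we put $c=4$. In both cases the six differences of distinct elements of $I=\{0,1,c\}$ are distinct in $G=\Z_m$.

Let $\mu_0=(1,1)$, $\mu_1=(1,0)$, and $\mu_c=(0,1)$ be the nonzero forms on $V=\F_2^2$. Put $b=0$ and $\pi_{j-i}=\mu_i$ for distinct $i,j\in I$. Suppose that $s,t,s+t\neq0$ and the first alternative of $(C3)$ fails. Then $\pi_{-s}=\pi_t=\mu_j$ for some $j$. So $s=j-i$ and $t=k-j$ with $\{i,j,k\}=I$, and the second alternative holds.

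By Eq.~\eqref{add}, every pattern satisfies $w(g+1,g+c)=w(g,g+c)-w(g,g+1)$. So it is determined by the values $w(g,g+s)$ with $s\in D=\{1,c\}$. The rows~\eqref{rows} are $(z+1,1)$ and $(1,z^c+1)$, and the determinant is $z(z^c+z^{c-1}+1)$. Its nonzero roots have order $7$ if $c=3$ and order $15$ if $c=4$. Thus Lemma~\ref{plain} applies.
\end{proof}

\begin{lemm}\label{eight}
For each $k\geq2$, there is a nonschurian separable scheme of degree $8k$.
\end{lemm}

\begin{proof}
Let $G=\Z_{2k}$, and let $\pi_1,\pi_{-1},\pi_k$ be the three nonzero forms on $V=\F_2^2$. Put $b(g,g+k)=1$ for $g=0,\ldots,k-1$, and $b=0$ elsewhere. Then $(C1)$--$(C3)$ hold.

Let $\Gamma$ be the Cayley graph of $G$ with connection set $\{1,-1,k\}$. For a pattern $w$ and $a\in G$, the function $w_a(g,h)=w(g,h)-b(a+g,a+h)$ is symmetric. So it can be regarded as a function on the edges of $\Gamma$. The pair $(a,x)$ realizes $w$ if and only if
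$$w_a(g,h)=\pi_{g-h}(x_h)+\pi_{h-g}(x_g)$$
on every edge. The vector $x_g$ contributes an arbitrary function of even weight on the three edges at $g$. Since $\Gamma$ is connected, a solution $x$ exists if and only if $w_a$ has even weight.

The functions $w_0$ and $w_1$ differ exactly on the edge $\{k-1,2k-1\}$. So exactly one of the values $a=0$, $a=1$ occurs in a realization of $w$. By Lemma~\ref{criterion}(1), the scheme is separable. For $w=b$ this value is $a=0$. By Lemma~\ref{criterion}(2), no automorphism takes $(0,0)$ into $\{1\}\times V$, so the scheme is nonschurian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degrees}]
If $n$ is squarefree, then it has at least four odd prime divisors, and Theorem~\ref{cyclic} applies. If $n=4m$, then $m\in\{4,6\}$ or $m\geq8$, and we use Lemma~\ref{eight} or Lemma~\ref{four}. In the remaining case $n=p^2m$, where $p$ is an odd prime, $m\geq5$, and $4\nmid m$. Then $m=6$ or $m$ has an odd divisor which is at least~$5$. So $n$ is a multiple of a degree from Lemma~\ref{odd}.
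\end{proof}

\section{Proof of Theorem~\ref{far}}

\subsection{Linear schurity number}
For subsets $D,Q$ of a group, put
$$e_D(Q)=|\{(g,s)\in Q\times D:~gs\in Q\}|.$$

\begin{lemm}\label{expander}
There are constants $\varepsilon,K>0$ and arbitrarily large $3$-groups $G$ with subsets $C=C^{-1}\subseteq G\setminus\{1\}$ such that $4\leq|C|\leq K$ and $e_C(Q)\leq|C||Q|/4$ whenever $|Q|\leq\varepsilon|G|$.
\end{lemm}

\begin{proof}
The kernel of $\SL_3(\Z)\to\SL_3(\Z/3\Z)$ has Kazhdan's property~(T). Fix a finite symmetric generating set $\Sigma$ of this kernel containing the identity. By property~(T), there is $\lambda\in(0,1)$ such that, on every finite quotient, all nontrivial eigenvalues of the random walk defined by $\Sigma$ have absolute value at most $\lambda$~\cite[Chapter~3]{Lu}. The images $G$ of the kernel in the groups $\SL_3(\Z/3^j\Z)$ are $3$-groups of unbounded order.

Choose $l$ so that $M=1+l\log_2|\Sigma|$ satisfies $4M\lambda^l\leq1/8$. Put $\varepsilon=\lambda^l$ and $K=|\Sigma|^l$, and let $|G|\geq2/\varepsilon$. Let $\mu$ be the distribution of the walk on $G$ after $l$ steps. If $|Q|\leq\varepsilon|G|$, the eigenvalue bound gives
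$$\sum_{s\in G}\mu(s)e_{\{s\}}(Q)\leq\Bigl(\frac{|Q|}{|G|}+\lambda^l\Bigr)|Q|\leq2\lambda^l|Q|.$$

The nonzero values of $\mu$ lie in $[1/K,1]$. So for some $i$ the symmetric set $C'=\{s:~2^{-i-1}<\mu(s)\leq2^{-i}\}$ has measure at least $1/M$. Then $|C'|\leq K$ and $\mu(s)\geq1/(2M|C'|)$ on $C'$. Hence
$$e_{C'}(Q)\leq4M\lambda^l|C'||Q|\leq|C'||Q|/8.$$
For $Q=\{1,s\}$ with $s\in C'$ we have $e_{C'}(Q)\geq|Q|$, so $|C'|\geq8$. The set $C=C'\setminus\{1\}$ is as required.
\end{proof}

Fix a finite field $F$ of characteristic~$3$ with $|F|>K$. Let $G$ and $C$ be as in Lemma~\ref{expander}, with $\varepsilon|G|\geq12$. Since $|G|$ is odd, $C$ is a disjoint union $D\cup D^{-1}$. Put $k=|D|\geq2$. Let $V$ be the space of polynomials over $F$ of degree less than $k$. Choose distinct elements $c_s\in F$, $s\in C$, and put
$$\pi_s(x)=x(c_s),\qquad\pi_{s^{-1}}(x)=\theta\,x(c_{s^{-1}})\qquad(s\in D).$$
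Here $\theta\in F\setminus\{0\}$ is chosen so that the map
\begin{equation}\label{constant}
V\to F^D,\qquad x\mapsto(\pi_{s^{-1}}(x)-\pi_s(x))_{s\in D}
\end{equation}
is bijective. This is possible because its determinant is a polynomial in $\theta$ of degree at most $k<|F|-1$ that does not vanish at~$0$. Any $k$ of the forms $\pi_s$, $s\in C$, are linearly independent. So $(C1)$--$(C3)$ hold with $N=1$ and $b=0$. Put $\X=\X(\pi,0)$.

\begin{lemm}\label{invertible}
The scheme $\X$ is separable, and no automorphism of $\X$ maps a point of $\{1\}\times V$ to a different point of this set.
\end{lemm}

\begin{proof}
The group $G$ acts on $\ker\delta$ by left translation of the coordinates. Both are $3$-groups, so if $\ker\delta\neq0$, then it contains a nonzero fixed vector. Such a vector is a constant family, which contradicts the bijectivity of~\eqref{constant}. So $\delta$ is injective. Its domain and codomain both have dimension $k|G|$, and Lemma~\ref{plain} applies.
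\end{proof}

For $Q\subseteq G$, let $z\in V^Q$ act on $Q\times V$ by $(g,x)\mapsto(g,x+z_g)$.

\begin{lemm}\label{local}
There are subspaces $Z(Q)\leq V^Q$, defined for all $Q\subseteq G$ with $|Q|\leq\varepsilon|G|/4$, with the following properties.

$(1)$ If $Q\subseteq Q'$, then the projection of $Z(Q')$ to $V^Q$ equals $Z(Q)$.

$(2)$ Each element of $Z(Q)$ preserves the colors of all pairs of points of $Q\times V$.

$(3)$ $Z(\{1\})=V$.
\end{lemm}

\begin{proof}
The pairs $(g,s)\in G\times D$ correspond bijectively to the edges $\{g,gs\}$ of the Cayley graph of $G$ with connection set $C$. For $y\in F^{G\times D}$, consider the linear form
$$\xi_y(x)=\sum_{g,s}y(g,s)\,(\delta x)(g,s)$$
on $V^G$. Let $\supp\xi_y$ be the set of all $g$ such that $\xi_y$ depends on $x_g$. The edges on which $y\neq0$ form a graph without isolated vertices. Denote its vertex set by $B(y)$.

Suppose that $0<|B(y)|\leq\varepsilon|G|$. By Lemma~\ref{expander}, this graph has average degree at most $k/2$. So more than half of its vertices have degree at most $k$. Each of them lies in $\supp\xi_y$, because any $k$ of the forms $\pi_s$ are independent. Thus
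\begin{equation}\label{support}
|\supp\xi_y|>|B(y)|/2\geq1.
\end{equation}

For $|Q|\leq\varepsilon|G|/4$, put
$$\Lambda(Q)=\{\xi_y:~|B(y)|\leq\varepsilon|G|/2,~\supp\xi_y\subseteq Q\}.$$
If $y,y'$ satisfy these two conditions, then $|B(y+y')|\leq\varepsilon|G|$. So Eq.~\eqref{support} gives $|B(y+y')|\leq2|Q|\leq\varepsilon|G|/2$. Hence $\Lambda(Q)$ is a vector space of forms on $V^Q$. Let $Z(Q)$ be its annihilator.

For $Q\subseteq Q'$, the space $\Lambda(Q)$ consists exactly of the forms in $\Lambda(Q')$ that depend only on the coordinates in $Q$. By duality, this is~(1). The form $x\mapsto(\delta x)(g,s)$ lies in $\Lambda(Q)$ whenever $g,gs\in Q$, which gives~(2). Finally, $\Lambda(\{1\})=0$ by Eq.~\eqref{support}, which gives~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{far}$(1)$]
Let $3m\leq\varepsilon|G|/4$. Call two tuples in $\Omega^{2m}$ equivalent if one is mapped to the other by an element of $Z(Q)$, where $Q$ is the set of first coordinates of its entries. The classes form a partition $\mathcal{Z}$ of $\Omega^m\times\Omega^m$. It is closed under transposition, and the diagonal is a union of classes.

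We check that $\mathcal{Z}$ is a coherent configuration. Let $R,S$ be classes, and let $z\in Z(Q)$ map $(\alpha,\gamma)$ to $(\alpha',\gamma')$, where $\alpha,\gamma\in\Omega^m$. The class $R$ prescribes the first coordinates of the entries of every $\beta$ with $(\alpha,\beta)\in R$ or $(\alpha',\beta)\in R$. Adding them to $Q$, we obtain a set $Q'$ of size at most $3m$. By Lemma~\ref{local}(1), $z$ extends to some $z'\in Z(Q')$, and the restriction of $z'$ to any $Q''\subseteq Q'$ lies in $Z(Q'')$. So $z'$ maps
$$\{\beta:~(\alpha,\beta)\in R,~(\beta,\gamma)\in S\}$$
bijectively onto the corresponding set for $(\alpha',\gamma')$, as required.

The set of constant tuples is a union of fibers of $\mathcal{Z}$. By Lemma~\ref{local}(2), $\mathcal{Z}$ refines the $m$th tensor power of $\X$. So it refines the $m$-extension. By Lemma~\ref{local}(3), the set $\{1\}\times V$ therefore lies in one fiber of the $m$-closure. The automorphisms of the $m$-closure belong to $\aut(\X)$, so it is nonschurian by Lemma~\ref{invertible}.

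Thus $t(\X)>\varepsilon|G|/12$. The degree of $\X$ is $|G||F|^k\leq|G||F|^K$, so we can take $c=\varepsilon/(12|F|^K)$.
\end{proof}

\subsection{Trivial automorphism group}

\begin{proof}[Proof of Theorem~\ref{far}$(2)$]
Let $G$ be the set of all functions $g\colon\F_p\to\F_p$, and put $\bar g=\sum_jg(j)$. Define a product by
$$(gh)(j)=g(j+\bar h)+h(j).$$
Then $\overline{gh}=\bar g+\bar h$, and associativity follows at once. The zero function is the identity, and $g^{-1}(j)=-g(j-\bar g)$. So $G$ is a group of order $p^p$, and $N=\{g:~\bar g=0\}$ is a normal subgroup of index $p$.

Let $V=\F_p^2$, and denote by $\lambda_{\pm1},\lambda_{\pm2}$ the forms given by Lemma~\ref{odd} for $m=p$. Choose forms $\lambda_3,\lambda_{-3}$ so that all six forms are pairwise independent. Since $p\geq7$, this is possible, and the six indices are distinct in $\F_p$. Put $\pi_s=\lambda_{\bar s}$ if $\bar s\in\{\pm1,\pm2,\pm3\}$, and
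$$b(g,h)=\begin{cases}g(0),&\bar h-\bar g=3,\\-h(0),&\bar h-\bar g=-3,\\0,&\text{otherwise}.\end{cases}$$
Conditions $(C1)$ and $(C3)$ are clear. We have $b(g,h)+b(h,g)=0$. For $\nu\in N$, the difference $b(g\nu,h)-b(g,h)$ equals $\nu(0)$ if $\bar h-\bar g=3$ and $0$ otherwise. So $(C2)$ holds, and $\X(\pi,b)$ is a scheme of degree $p^{p+2}$.

Let $T=\{t_i:~i\in\F_p\}$ with $\bar t_i=i$, and write $x_i$ for $x_{t_i}$. Note that $(at_i)(0)=a(i)+t_i(0)$. So $(a,x)$ realizes a pattern $w$ if and only if, for all $i\in\F_p$,
\begin{align*}
\lambda_{-s}(x_{i+s})-\lambda_s(x_i)&=w(t_i,t_{i+s})\qquad(s=1,2),\\
\lambda_{-3}(x_{i+3})-\lambda_3(x_i)+a(i)+t_i(0)&=w(t_i,t_{i+3}).
\end{align*}
By Lemma~\ref{odd}, the equations in the first line have a unique solution $x$. The second line then defines a unique function $a\in G$. So every pattern has exactly one realization. By Lemma~\ref{criterion}, the scheme is separable and has only one automorphism.
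\end{proof}

\subsection{Primitive schemes}
Let $\Delta$ be the set of flags of the projective plane of order~$4$. Define a graph $\Gamma$ on $\Delta$ by joining $(P,l)$ and $(Q,m)$ if $P\neq Q$, $l\neq m$, and either $P\in m$ or $Q\in l$. This graph is strongly regular with parameters $(105,32,4,12)$~\cite{BV}, and it is the only graph with these parameters~\cite{Co}.

\begin{lemm}\label{flags}
The graph $\Gamma$ has a nonadjacent pair of vertices whose common neighbors span no edge, and a nonadjacent pair whose common neighbors span an edge.
\end{lemm}

\begin{proof}
The common neighbors of distinct flags $(P,l)$ and $(P,m)$ are the flags $(Q,n)$ with $P\in n$, $n\neq l,m$, and $Q\neq P$. No two of them are adjacent.

Now take flags $(P,l)$ and $(Q,m)$ with $P\notin m$ and $Q\notin l$. Let $R=l\cap m$, and let $S$ be a third point of the line $PQ$. Then $(S,PQ)$ and $(R,RS)$ are adjacent common neighbors of these flags.
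\end{proof}

\begin{proof}[Proof of Theorem~\ref{far}$(3)$]
Let $r_{ij}$ consist of the pairs of elements of $\Delta^d$ that are adjacent in $\Gamma$ in exactly $i$ coordinates and are distinct and nonadjacent in exactly $j$ coordinates. These relations form a symmetric scheme $\X$, the exponentiation of the scheme of $\Gamma$ by the symmetric group of degree $d$~\cite[Section~3.4]{CP}. The Hamming scheme on $\Delta^d$ is a fusion of $\X$. A \emph{row} is a set obtained by fixing all coordinates but one. The common Hamming neighbors of two points of a row lie in that row. So by Lemma~\ref{flags}, $r_{01}$ is not an orbit of $\aut(\X)$, and $\X$ is nonschurian.

Let an equivalence relation that is a union of basis relations contain a pair $(\alpha,\beta)$ with $\alpha_k\neq\beta_k$. We can change the $k$th coordinate of $\beta$ without changing the basis relation of this pair. So the equivalence relation contains $r_{10}$ or $r_{01}$. Both are connected, because $\Gamma$ and its complement are connected. Thus $\X$ is primitive.

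Let $\varphi$ be an algebraic isomorphism from $\X$ to $\Y$. A Hamming graph over an alphabet of size other than~$4$ is determined by its intersection array~\cite{Eg}. So we may assume that $\Y$ is a scheme on $\Delta^d$ and that $\varphi$ fixes the Hamming distance relations. Color the Hamming edges by $r_{10}^\varphi$ and $r_{01}^\varphi$. By the above remark on common neighbors, the coloring of each row has the intersection numbers of the scheme of $\Gamma$. So the first color induces a copy of $\Gamma$ on each row.

Two points at Hamming distance~$2$ are joined by two paths of length~$2$. In $\X$ the color sequences of these paths are reverses of each other. The number of paths with a given color sequence is an intersection number, so the same holds in $\Y$. Hence opposite sides of each such square have the same color. It follows that the color of an edge in direction $k$ depends only on the $k$th coordinates of its ends.

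After permuting $\Delta$ separately in each coordinate, we may therefore assume that $r_{10}^\varphi=r_{10}$ and $r_{01}^\varphi=r_{01}$. The relation $r_{ij}$ consists of the pairs at Hamming distance $i+j$ in the composition $r_{10}^ir_{01}^j$. So $r_{ij}^\varphi=r_{ij}$ for all $i,j$, and $\X$ is separable.
\end{proof}

\end{document}
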